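\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pn}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\begin{document}

\begin{abstract}
A compact group in which every element has finite order is now known
to have finite exponent. We show that this fails if ``every'' is
weakened to ``almost every'', in the senses of measure and of category
at once. Indeed, every soluble profinite group embeds in a soluble
profinite group whose elements of infinite order all lie in a closed
normal subgroup of infinite index. We also prove two positive results,
on pairs of elements and on conjugacy classes of elements of infinite
order.
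\end{abstract}

\title{Almost everywhere periodic compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E18, 20F50. Secondary 20D15, 22C05.}
\maketitle

\addtocounter{section}{-1}

\section{Introduction}

In \cite{herfort}, Herfort proves that the orders of the elements of a
periodic profinite group involve only finitely many primes. Building on
the structure theory of Wilson \cite{wilson:torsion}, Zelmanov proves in
\cite{zelmanov} that such a group is locally finite. Very recently, Peng
and Yang have shown that it has finite exponent (see Theorem 1.1 of
\cite{peng-yang}). Baire's theorem plays a basic part in this work. It
is therefore natural to ask whether one needs every element to have
finite order, or only a generic one.

This question arises in the study of conjugacy classes. In \cite{jzn},
Jaikin-Zapirain and Nikolov show that an infinite compact group has
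uncountably many classes. In \cite{wilson:classes}, Wilson conjectures
that a profinite group with fewer than $2^{\aleph_0}$ classes of elements
of infinite order is periodic, and proves this for finitely generated
groups. For pro-$p$ groups, his argument has two steps. The first shows
that the elements of finite order contain a dense open set (see
Corollary 2.3 of \emph{loc.\ cit.}). The second is a theorem of Zelmanov,
which implies that a finitely generated pro-$p$ group with this property
is finite (see Theorem C of \emph{loc.\ cit.}). Only the second step uses
finite generation, and Wilson singles it out as the critical case. What
his reduction leaves, although he does not phrase it in just this way, is
the following problem: \emph{must a pro-$p$ group be periodic if its
elements of finite order contain a dense open set?}

Finite groups in which most elements have small order have been studied
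for other reasons. In \cite{wall}, answering a question of Kov\'acs,
Neub\"user, and Neumann \cite{knn}, Wall constructs $p$-groups with cyclic
centre and arbitrarily many generators in which every element outside
the Frattini subgroup has a non-trivial central power (see also
\cite{scoppola}). In \cite{kmz}, Khukhro, Moret\'o, and Zarrin let such a
group act on an Abelian group of large exponent, and so obtain
$p$-groups of small average element order. For fixed $p$, however, the
exponent in Wall's construction grows with the number of generators, and
this prevents a passage to the limit.

In this paper, we solve the problem above in the negative, for every
prime $p$. Our main result, Theorem \ref{thm:main}, says in particular
that every soluble profinite group $S$ embeds in a soluble profinite
group $G$ whose elements of finite order contain a dense open set of Haar
measure $1$. If $S$ is pro-$p$, then so is $G$. Thus the theorems of
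Herfort, of Zelmanov, and of Peng and Yang all fail for groups that are
only periodic almost everywhere (see Corollary \ref{cor:main}).

The main ingredient is Proposition \ref{prop:central}, which provides
groups similar to Wall's, with arbitrarily large elementary Abelian
quotient but with \emph{fixed} exponent $p^3$. The power map of these
groups is a sum of products over parallel affine lines. It is modelled on
the composite of the norm map of Evens \cite{evens} with the transfer,
although the construction uses only matrices. We let these groups act on
Abelian groups much as in \cite{kmz}, and then iterate.

We do not settle Wilson's conjecture. Our examples are not
counterexamples to it; they show that it cannot be deduced from the
conclusion of his first step alone. We do prove the conjecture for groups
with a dense locally finite subgroup (Corollary \ref{cor:classes}). We
also show that there are no soluble examples if one asks that almost
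every \emph{pair} of elements generate a finite group (Proposition
\ref{prop:pairs}).

\section{Finite groups}

Fix a prime $p$. In this section, $E$ is a non-zero, finite-dimensional
vector space over $\F_p$. It is essential that none of our bounds will
depend on $\dim E$. We write $\exp X$ for the exponent of a group $X$.

\subsection{Groups over $E$ and wreath products}

\begin{dn}
A \emph{group over $E$} is a finite group $H$, equipped with a surjective
homomorphism $\pi : H \to E$. An element $x \in H$ is \emph{outer} if
$\pi(x) \ne 0$. The \emph{fibre product} of groups $H_1, \dots, H_k$ over
$E$ is the group of those $(x_1, \dots, x_k) \in H_1 \times \dots \times
H_k$ whose entries all have the same image in $E$. It is again a group
over $E$.
\end{dn}

\begin{dn}
If $X$ and $Y$ are finite groups, then we let $Y$ act on the group $X^Y$
of functions from $Y$ to $X$ by $(y \cdot f)(t) = f(ty)$, and put
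$X \wr Y = X^Y \rtimes Y$.
\end{dn}

\begin{rk}
\label{rem:wreath}
For $(f, y) \in X \wr Y$ and $k \ge 1$, we have
\begin{equation}
\tag{$*$}
(f, y)^k = \bigl(f\,(y \cdot f) \cdots (y^{k-1} \cdot f),\ y^k\bigr).
\end{equation}
We will use the embedding theorem of Krasner and Kaloujnine \cite{kk}: if
$A$ is a normal subgroup of a finite group $S$, then $S$ embeds in
$A \wr (S/A)$.
\end{rk}

\subsection{Groups with a common central power}

We begin with a group whose power map detects a single line in $E$.

\begin{lm}
\label{lem:line}
Suppose that $s \ge 2$ and $0 \ne e \in E$. There are a $p$-group $Q_e$
over $E$, of derived length at most $p^{s-1} + 1$, and an element
$z_e \in \ker\pi$ of order $p$, central in $Q_e$, such that, for all
$y \in Q_e$,
$$
y^{p^s} =
\begin{cases}
z_e^\lambda & \text{if $\pi(y) = \lambda e$ with $\lambda \in \F_p$,} \\
1 & \text{if $\pi(y) \notin \F_p e$.}
\end{cases}
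$$
\end{lm}

\begin{proof}
Put $r = p^{s-1}$. Let $U$ be the group of upper unitriangular matrices
over $\F_p$ with rows and columns indexed by $0, \dots, r$. It is
nilpotent of class $r$. For $0 \le j < r$, the $(j, j+1)$ entry defines a
homomorphism $\sigma_j : U \to \F_p$. For $c \in \F_p$, let $\zeta(c)$ be
the element of $U$ whose $(0, r)$ entry is $c$ and whose other
off-diagonal entries vanish. It is central and, since $r \ge 2$, it is
killed by every $\sigma_j$. Since $r$ is a power of $p$, we have
\begin{equation}
\label{eq:U}
u^r = 1 + (u - 1)^r = \zeta\bigl(\sigma_0(u) \cdots \sigma_{r-1}(u)\bigr)
\qquad\text{for $u \in U$.}
\end{equation}

For $b \in U^E$, put $m_b = \sigma_0 \circ b : E \to \F_p$. Let
$$
B = \{b \in U^E :
\sigma_j(b(t)) = m_b(t + je) \text{ for all $t \in E$ and $0 \le j < r$}\}.
$$
This is an $E$-stable subgroup of $U^E$, and $b \mapsto m_b$ is a
surjective, $E$-equivariant homomorphism from $B$ to $\F_p^E$. For every
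function $a : E \to \F_p$, the element $\zeta \circ a$ is central in $B$
and lies in the kernel of this homomorphism.

Choose a linear functional $\chi$ on $E$ with $\chi(e) = 1$. Let $N$ be
the group of those $\zeta \circ a$ for which $a$ has sum $0$ over each
fibre of $\chi$. Since translations permute these fibres, $N$ is normal
in $B \rtimes E$. The elements $\zeta \circ a$ for which $a$ has sum $1$
over each fibre of $\chi$ form a single $E$-stable coset $z_e$ of $N$.
Thus $z_e$ is a central element of $(B \rtimes E)/N$, of order $p$.

The map
$$
(b, v) \mapsto \sum_{t \in E} m_b(t) - \chi(v)
$$
is a homomorphism from $B \rtimes E$ to $\F_p$ that kills every
$\zeta \circ a$. Let $Q_e$ be the quotient of its kernel by $N$, and let
$\pi$ be induced by $(b, v) \mapsto v$. Since $b \mapsto m_b$ is
surjective, so is $\pi$. Clearly $z_e \in \ker\pi$. As a section of
$U \wr E$, the group $Q_e$ is a $p$-group of derived length at most
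$r + 1$.

It remains to compute powers. Let $\mathcal L$ be the set of cosets of
$\F_p e$ in $E$. For $m : E \to \F_p$, put
$$
P(m) = \sum_{\ell \in \mathcal L}\ \prod_{t \in \ell} m(t).
$$
If $b \in B$, then \eqref{eq:U} gives $b^r = \zeta \circ a$, where
$$
a(t) = \prod_{j=0}^{r-1} m_b(t + je)
= \Bigl(\prod_{t' \in t + \F_p e} m_b(t')\Bigr)^{r/p}
= \prod_{t' \in t + \F_p e} m_b(t').
$$
(The last equality holds because $r/p$ is a power of $p$.) Each fibre of
$\chi$ meets each $\ell \in \mathcal L$ exactly once, so the sum of $a$
over every fibre is $P(m_b)$. That is,
\begin{equation}
\label{eq:B}
b^r N = z_e^{P(m_b)} \qquad\text{for $b \in B$.}
\end{equation}

Now let $y \in Q_e$ be represented by $(b, v)$. By ($*$), we have
$(b, v)^p = (b', 0)$, where $m' := m_{b'}$ is given by
$$
m'(t) = \sum_{k=0}^{p-1} m_b(t + kv).
$$
By \eqref{eq:B}, $y^{p^s} = z_e^{P(m')}$. Note that $m'$ is invariant
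under translation by $v$.

If $v \notin \F_p e$, then translation by $v$ permutes $\mathcal L$ in
orbits of size $p$, and $\prod_{t \in \ell} m'(t)$ is constant on each
orbit. Thus $P(m') = 0$.

If $v = 0$, then $m' = 0$, so again $P(m') = 0$.

If $v = \lambda e$ with $\lambda \ne 0$, then $m'$ is constant on each
$\ell \in \mathcal L$, with value $c_\ell := \sum_{t \in \ell} m_b(t)$.
By the definition of $Q_e$,
$$
P(m') = \sum_{\ell \in \mathcal L} c_\ell^{\,p}
= \sum_{\ell \in \mathcal L} c_\ell
= \sum_{t \in E} m_b(t) = \chi(v) = \lambda,
$$
as desired.
\end{proof}

Since every non-zero vector lies on exactly one line through the origin,
these groups can be combined without cancellation.

\begin{pn}
\label{prop:central}
Suppose that $s \ge 2$. There are a $p$-group $Q$ over $E$, and an
element $z \in \ker\pi$ of order $p$, central in $Q$, such that
\begin{itemize}
\item $y^{p^s}$ generates $\langle z\rangle$ for every outer element $y$
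of $Q$,
\item $Q$ has exponent $p^{s+1}$, and
\item $Q$ has derived length at most $p^{s-1} + 1$.
\end{itemize}
\end{pn}

\begin{proof}
Choose generators $e_1, \dots, e_k$ for the distinct one-dimensional
subspaces of $E$, and let $Q'$ be the fibre product of the groups
$Q_{e_i}$ of Lemma \ref{lem:line}. It has the central subgroup
$\langle z_{e_1}\rangle \times \dots \times \langle z_{e_k}\rangle$. Let
$Q$ be the quotient of $Q'$ by
$$
\{(z_{e_1}^{a_1}, \dots, z_{e_k}^{a_k}) :
a_1 + \dots + a_k = 0 \text{ in $\F_p$}\}.
$$
Then $Q$ is a $p$-group over $E$ of derived length at most $p^{s-1} + 1$.
The elements $z_{e_i}$ have a common image $z$ in $Q$. It is central, has
order $p$, and lies in $\ker\pi$.

If $y \in Q$ is outer, then $\pi(y) = \lambda e_i$ for a unique $i$ and a
unique $\lambda \ne 0$, so Lemma \ref{lem:line} gives
$y^{p^s} = z^\lambda$. If $\pi(y) = 0$, then the same lemma gives
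$y^{p^s} = 1$.
\end{proof}

\subsection{Embeddings}

The next definition will be used for both finite and profinite groups.

\begin{dn}
Let $l \ge 0$ and $q \ge 1$ be integers. A profinite group $S$ has
\emph{type $(l, q)$} if it has closed normal subgroups
$1 = S_0 \subseteq S_1 \subseteq \dots \subseteq S_l = S$ such that each
factor $S_i/S_{i-1}$ is Abelian or has exponent dividing $q$. We put
$$
n(l, q) = p^2 (pq)^l.
$$
\end{dn}

\begin{rk}
\label{rem:type}
A profinite group has type $(l, 1)$ if and only if it is soluble of
derived length at most $l$; and $n(l, 1) = p^{l+2}$. The class of groups
of type $(l, q)$ is closed under passage to closed subgroups, continuous
quotients, and Cartesian products.
\end{rk}

\begin{pn}
\label{prop:finite}
There is an integer $l'$, depending only on $p$, $l$, and $q$, with the
following property. For every $E$, and every finite group $S$ of type
$(l, q)$, there is a group $H$ over $E$ such that
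\begin{enumerate}
\item\label{it:embed} $S$ embeds in $\ker\pi$,
\item\label{it:outer} $x^{n(l, q)} = 1$ for every outer element $x$ of $H$,
\item\label{it:exp} $\exp H$ divides $n(l, q)(\exp S)^l$,
\item\label{it:type} $H$ has type $(l', q)$, and
\item\label{it:p} $H$ is a $p$-group if $S$ is.
\end{enumerate}
\end{pn}

\begin{proof}
We use induction on $l$. If $l = 0$, then take $H = E$ and $l' = 1$.

Suppose that $l > 0$. Put $A = S_1$, $T = S/A$, and $n = n(l-1, q)$, so
that $n(l, q) = pqn$. Let $H_1$ be a group over $E$ that satisfies the
conclusions for the group $T$ of type $(l-1, q)$; say $H_1$ has type
$(l_1', q)$. We regard $T$ as a subgroup of the kernel of $H_1 \to E$. By
Remark \ref{rem:wreath}, (\ref{it:embed}) will follow once we have
embedded $A \wr T$ in the kernel of $H \to E$.

If $\exp A$ divides $q$, then put $H = A \wr H_1$, with the map to $E$
that factors through $H_1$. The functions supported on $T$, together with
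$T$, generate a copy of $A \wr T$ in its kernel. If $x \in H$ is outer,
then $x^n \in A^{H_1}$, so $x^{qn} = 1$. Moreover, $\exp H$ divides
$(\exp A)(\exp H_1)$, and $H$ has type $(l_1' + 1, q)$. The conclusions
follow in this case.

Otherwise $A$ is Abelian, and we write it additively. Write $n = p^s n'$,
with $n'$ prime to $p$; note that $s \ge 2$. Let $Q$ and $z$ be as in
Proposition \ref{prop:central} for this $s$, and let $J$ be the fibre
product of $H_1$ and $Q$. We identify $T$ with $T \times \{1\}
\subseteq J$, and $z$ with $(1, z) \in J$. Then $z$ is central in $J$,
and $T \cap \langle z\rangle = \{1\}$. Put
$$
M = \{f \in A^J : f + z \cdot f + \dots + z^{p-1} \cdot f = 0\}.
$$
Since $z$ is central, $M$ is $J$-stable. Put $H = M \rtimes J$, with the
map to $E$ that factors through $J$.

For $f \in A^T$, define $\tilde f \in A^J$ by putting $\tilde f(t) = f(t)$
and $\tilde f(tz) = -f(t)$ for $t \in T$, and $\tilde f = 0$ off
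$T \cup Tz$. Then $\tilde f$ has sum $0$ over each coset of
$\langle z\rangle$, so it belongs to $M$. The map $f \mapsto \tilde f$ is
an injective, $T$-equivariant homomorphism. Thus $A \wr T$ embeds in
$M \rtimes T$, which proves (\ref{it:embed}).

Let $x \in H$ be outer, with image $(h, y)$ in $J$. Both $h$ and $y$ are
outer. Therefore $h^n = 1$, while $y^n = (y^{p^s})^{n'} = z^\mu$ for some
$\mu$ prime to $p$. Thus $x^n = (f, z^\mu)$ for some $f \in M$. By ($*$)
and the definition of $M$,
$$
x^{pn} = \Bigl(\sum_{k=0}^{p-1} z^{k\mu} \cdot f,\ 1\Bigr) = (0, 1).
$$
This proves (\ref{it:outer}).

Both $\exp H_1$ and $\exp Q = p^{s+1}$ divide $pn(\exp S)^{l-1}$, and
$\exp M$ divides $\exp S$. This proves (\ref{it:exp}). Since $J$ is a
subgroup of $H_1 \times Q$ and $M$ is Abelian, $H$ has type
$(l_1' + p^{s-1} + 2, q)$. As $s$ depends only on $p$, $l$, and $q$, we
may take $l' = l_1' + p^{s-1} + 2$ in both cases. Finally, (\ref{it:p})
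is clear from the construction.
\end{proof}

\begin{rk}
Take $S$ to be cyclic of large $p$-power order. We obtain finite
$p$-groups of arbitrarily large exponent in which $x^{p^3} = 1$ for all
$x$ outside a normal subgroup of arbitrarily large index. The exponent
and the index can be made large independently of each other, and of $p$.
\end{rk}

\section{Profinite groups}

\subsection{Almost everywhere periodicity: definition and basic remarks}

We denote by $\mu$ the normalised Haar measure on a profinite group, and
put $\N = \{1, 2, \dots\}$. Embeddings of profinite groups are understood
to be continuous, hence to have closed image.

\begin{dn}
A profinite group $G$ is \emph{almost everywhere periodic} if it has an
open subset of measure $1$ that consists of elements of finite order.
\end{dn}

\begin{rk}
\label{rem:baire}
An open set of measure $1$ is dense. Thus, in an almost everywhere
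periodic group, the elements of infinite order form a set that is both
null and nowhere dense. The sets $\{x : x^k = 1\}$ are closed; so, by
Baire's theorem, every non-empty open set contains a coset of an open
subgroup on which the orders of elements are bounded. For pro-$p$ groups,
this is the conclusion of Corollary 2.3 of \cite{wilson:classes}.
\end{rk}

\begin{rk}
It is easy to give a non-periodic group with dense torsion and with
\emph{one} open coset of bounded order. An example is
$\bigl(\prod_{k \in \N} \Z/2^k\Z\bigr) \rtimes \{\pm 1\}$. However, almost
every element of its Abelian subgroup of index $2$ has infinite order.
The difficulty is to control cosets arbitrarily near the identity.
\end{rk}

\subsection{Existence of almost everywhere periodic overgroups}

Because the bounds in Proposition \ref{prop:finite} do not depend on $E$,
we may now pass to the limit.

\begin{thm}
\label{thm:main}
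Suppose that $S$ is a profinite group of type $(l, q)$, and
$\varepsilon > 0$. There are a profinite group $G$ and a continuous
surjective homomorphism $\pi : G \to \F_p^{\N}$ such that
\begin{enumerate}
\item\label{main:embed} $S$ embeds in $\ker\pi$,
\item\label{main:torsion} every element of $G$ outside $\ker\pi$ has
finite order, and
\item\label{main:measure}
$\mu\{x \in G : x^{n(l, q)} = 1\} > 1 - \varepsilon$.
\end{enumerate}
In particular, $G$ is almost everywhere periodic. It has type $(l', q)$,
where $l'$ depends only on $p$, $l$, and $q$; so it is soluble if
$q = 1$. If $S$ is pro-$p$ (respectively, countably based), then so is
$G$.
\end{thm}

\begin{proof}
Choose $d \in \N$ with $p^{-d} < \varepsilon$, and put $n = n(l, q)$. Let
$\mathcal N$ be the set of open normal subgroups of $S$. For
$N \in \mathcal N$, let
\begin{itemize}
\item $k_N$ be the exponent of $S/N$,
\item $\rho_N : \F_p^{\N} \to E_N := \F_p^{d + k_N}$ the projection on the
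first $d + k_N$ coordinates, and
\item $\pi_N : H_N \to E_N$ a group over $E_N$ that satisfies the
conclusions of Proposition \ref{prop:finite} for $S/N$.
\end{itemize}
Put
$$
G = \Bigl\{\bigl(v, (x_N)_N\bigr) \in
\F_p^{\N} \times \prod_{N \in \mathcal N} H_N :
\pi_N(x_N) = \rho_N(v) \text{ for all $N$}\Bigr\},
$$
and let $\pi$ be the projection on the first factor. Then $G$ is a closed
subgroup of the product, so it is profinite. Since each $\pi_N$ is
surjective, so is $\pi$. The last two sentences of the statement follow
from Remark \ref{rem:type}, from parts (\ref{it:type}) and (\ref{it:p})
of Proposition \ref{prop:finite}, and from the countability of
$\mathcal N$ when $S$ is countably based.

We have $\ker\pi = \prod_N \ker\pi_N$. This contains a copy of
$\prod_N S/N$, hence of $S$, which proves (\ref{main:embed}).

Suppose that $x = (v, (x_N)_N) \in G$, and that the $i$th coordinate of
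$v$ is non-zero. If $d + k_N \ge i$, then $x_N$ is outer, so $x_N^n = 1$.
If $d + k_N < i$, then $k_N$ divides $i!$; so, by Proposition
\ref{prop:finite}(\ref{it:exp}), the order of $x_N$ divides $n(i!)^l$.
Since also $pv = 0$, the order of $x$ divides $n(i!)^l$. This proves
(\ref{main:torsion}).

If $i \le d$, then the second case does not occur, and $x^n = 1$. The
elements $x$ for which one of the first $d$ coordinates of $\pi(x)$ is
non-zero form a set of measure $1 - p^{-d}$. This proves
(\ref{main:measure}).

Finally, $\ker\pi$ is closed and of infinite index, so its complement is
open and has measure $1$.
\end{proof}

\begin{cor}
\label{cor:main}
\leavevmode
\begin{enumerate}
\item For every prime $p$, there is a countably based, soluble, almost
everywhere periodic pro-$p$ group that contains an element of infinite
order. In particular, it is not locally finite and does not have finite
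exponent.
\item There is a countably based, soluble, almost everywhere periodic
profinite group that contains elements of every prime order.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:main}, with $l = q = 1$, to $\Z_p$ and to the
product of the cyclic groups of prime order.
\end{proof}

\begin{rk}
For $p = 2$, the groups just constructed have derived length at most $4$,
and satisfy $x^8 = 1$ with probability as close to $1$ as we like. By
Remark \ref{rem:baire} and Theorem C of \cite{wilson:classes}, an
infinite, almost everywhere periodic pro-$p$ group cannot be finitely
generated. We do not know whether every almost everywhere periodic group
has type $(l, q)$ for some $l$ and $q$.
\end{rk}

\subsection{Pairs of elements}

We show next that Theorem \ref{thm:main} has no analogue for pairs. The
cocycle computation at the end of the proof is taken from the proof of
Lemma 2.3 of \cite{peng-yang}.

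\begin{pn}
\label{prop:pairs}
Let $G$ be a profinite group of type $(l, q)$. Suppose that the set of
pairs in $G \times G$ that generate a finite subgroup has positive
measure, or is non-meagre. Then $G$ has finite exponent.
\end{pn}

\begin{proof}
For a finite group $A$ with generators $a_1$ and $a_2$, let $X_A$ be the
set of pairs $(\varphi(a_1), \varphi(a_2))$, where $\varphi : A \to G$ is
a homomorphism. The sets $X_A$ are closed, there are only countably many
of them, and their union is the set in the statement. A non-meagre closed
set has non-empty interior; so, under either hypothesis, some $X = X_A$
has positive measure. By the compactness of $X$ and the regularity of
$\mu$, there is an open normal subgroup $W$ of $G$ such that
$$
\mu\bigl(X \cdot (W \times W)\bigr) < 2\mu(X).
$$

We claim that, if $B_0 \subseteq B_1 \subseteq W$ are closed normal
subgroups of $G$ and $B_1/B_0$ is Abelian, then $\exp(B_1/B_0)$ divides
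$|A|^2$. Upon intersecting with $W$ a series that exhibits the type of
$G$, we will conclude that $W$, hence $G$, has finite exponent.

Let $V \subseteq W$ be an open normal subgroup of $G$, and put
$\overline G = G/B_0 V$. Denote by $B$ the image of $B_1$ in
$\overline G$, written additively, and by $\overline X$ the image of $X$
in $\overline G \times \overline G$. It suffices to show that
$|A|^2 B = 0$. By the choice of $W$, we have
$|\overline X \cdot (B \times B)| < 2|\overline X|$; so $\overline X$
contains more than half of some coset of $B \times B$. Choose a point of
$\overline X$ in this coset. It comes from a homomorphism
$\varphi : A \to \overline G$, through which $A$ acts on $B$ by
conjugation. If $\varphi'$ corresponds to any point of $\overline X$ in
the same coset, then $a \mapsto \varphi'(a)\varphi(a)^{-1}$ is a cocycle
with values in $B$. Thus the image of the homomorphism
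$$
Z^1(A, B) \to B \times B, \qquad c \mapsto (c(a_1), c(a_2))
$$
contains more than half of $B \times B$, so the homomorphism is
surjective.

For any cocycle $c$, we have
$0 = c(a_2^{|A|}) = \sum_{k=0}^{|A|-1} a_2^k\, c(a_2)$. Since $c(a_2)$ is
arbitrary, every element of $B$ fixed by $a_2$ is killed by $|A|$. Now
let $b \in B$, choose $c$ with $c(a_1) = b$ and $c(a_2) = 0$, and put
$w = \sum_{a' \in A} c(a')$. Summing the identity
$c(aa') = c(a) + a\,c(a')$ over $a'$ gives
$$
|A|\,c(a) = w - aw \qquad\text{for $a \in A$.}
$$
Taking $a = a_2$ shows that $a_2$ fixes $w$, so $|A|w = 0$. Taking
$a = a_1$ then shows that $|A|^2 b = 0$.
\end{proof}

\subsection{Conjugacy classes of elements of infinite order}

Finally, we return to Wilson's conjecture. The next result is the only
one in which we use Theorem 1.1 of \cite{peng-yang}, according to which
every periodic profinite group has finite exponent.

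\begin{pn}
\label{prop:classes}
Suppose that a profinite group $G$ has a locally finite subgroup $L$, not
necessarily closed, of infinite exponent. Then $G$ has at least
$2^{\aleph_0}$ conjugacy classes of elements of infinite order.
\end{pn}

\begin{proof}
Put $N_0 = G$ and $F_0 = \{1\}$. For $k \in \N$, we choose inductively an
element $a_k \in L \cap N_{k-1}$ of order greater than $k$, put
$F_k = \langle a_1, \dots, a_k\rangle$, and choose an open normal
subgroup $N_k \subseteq N_{k-1}$ of $G$ with $F_k \cap N_k = \{1\}$. The
first choice is possible because $L \cap N_{k-1}$ has finite index in
$L$, and the second because $F_k$ is finite.

For $g \in G$, let $o_k(g)$ be the order of $g$ modulo $N_k$, and put
$$
J(g) = \{k \in \N : o_k(g) \ne o_{k-1}(g)\}.
$$
This set depends only on the conjugacy class of $g$.

Let $I$ be an infinite subset of $\N$, and $H_I$ the closure of the group
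generated by $\{a_k : k \in I\}$. The image of $H_I$ in
$G/\bigcap_k N_k$ contains elements of arbitrarily large order. By the
theorem of Peng and Yang, there is an element $g_I \in H_I$ whose image
has infinite order. Then $g_I$ has infinite order, and $J(g_I)$ is
infinite.

We claim that $J(g_I) \subseteq I$. Suppose that $k \notin I$. The closed
subgroup $F_{k-1}N_k$ contains $a_j$ for all $j \ne k$, so it contains
$H_I$. Thus $g_I \in fN_k$ for some $f \in F_{k-1}$. Since
$F_{k-1} \cap N_{k-1} = \{1\}$, both $o_{k-1}(g_I)$ and $o_k(g_I)$ equal
the order of $f$. That is, $k \notin J(g_I)$.

There is a family of $2^{\aleph_0}$ infinite subsets of $\N$, any two of
which have finite intersection. As $I$ ranges over this family, the sets
$J(g_I)$ are distinct, so the elements $g_I$ are pairwise non-conjugate.
\end{proof}

\begin{cor}
\label{cor:classes}
A profinite group with a dense locally finite subgroup, and with fewer
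than $2^{\aleph_0}$ conjugacy classes of elements of infinite order, has
finite exponent.
\end{cor}

\begin{proof}
By Proposition \ref{prop:classes}, the dense subgroup has finite
exponent; hence so does its closure.
\end{proof}

\begin{rk}
Suppose that the group $S$ of Theorem \ref{thm:main} has infinite
exponent. Then the group $G$ constructed there contains the restricted
direct product of the finite groups $S/N$, which is locally finite and of
infinite exponent. By Proposition \ref{prop:classes}, the elements of
infinite order in $G$, although they form a nowhere dense null set, fall
into at least $2^{\aleph_0}$ conjugacy classes.
\end{rk}

\end{document}
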